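\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title[Two Mahler measures of conductor $21$]{On the Mahler measures of $(1+x)^2(1+y)+z$ and $1+x+y-xy+z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
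We prove two conjectures of Boyd which express the Mahler measures of $(1+x)^2(1+y)+z$ and $1+x+y-xy+z$ through $L(E,3)$, where $E$ is an elliptic curve of conductor $21$. The cocycles attached to these polynomials are not supported at the cusps. We compare their regulators with an integral of modular units, which we evaluate by means of a four-term relation valid in every level.
\end{abstract}

\maketitle

\section{Introduction}

Let $m(P)$ be the logarithmic Mahler measure of a non-zero polynomial $P$, that is,
\begin{equation*}
m(P) = \int_{[0,1]^n} \log \bigl|P(e^{2\pi i t_1},\ldots,e^{2\pi i t_n})\bigr| \, dt_1 \cdots dt_n.
\end{equation*}
Deninger \cite{Den97} showed that $m(P)$ is often a regulator, so that Beilinson's conjectures tie it to an $L$-value. For the so-called exact polynomials in three variables, an idea of Maillot points to the curve $P(x,y,z)=P(1/x,1/y,1/z)=0$ and to its $L$-function at $s=3$. Boyd, Rodriguez Villegas and Brunault found many identities of this kind numerically. One of them,
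\begin{equation} \label{eq 15}
m((1+x)(1+y)+z) = -2L'(E_{15},-1),
\end{equation}
with $E_{15}$ of conductor $15$, was proved by Brunault \cite{Bru23}, using work of Lal\'\i n \cite{Lal15} and of Brunault and Zudilin \cite{BZ23}. The tables of conjectures in \cite{Bru23} have two entries of conductor $21$, both due to Boyd; see also \cite[Chapter 6]{BZ20}.

\begin{conjecture}[Boyd] \label{conj}
Let $E$ be an elliptic curve over $\Q$ of conductor $21$. Then
\begin{align}
m((1+x)^2(1+y)+z) & = -\tfrac32 L'(E,-1), \label{eq P1} \\
m(1+x+y-xy+z) & = -\tfrac54 L'(E,-1). \label{eq P2}
\end{align}
\end{conjecture}

The closest earlier result is that of Trieu \cite[Table 1]{Tri26}: if Beilinson's conjecture holds for these curves, then both measures are rational multiples of $L'(E,-1)$. The multiples are left undetermined. We remove the hypothesis and find the multiples.

\begin{thm} \label{thm main}
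The identities \eqref{eq P1} and \eqref{eq P2} hold.
\end{thm}

A monomial substitution turns the second polynomial into $1+(x+1)y+(x-1)z$. Lal\'\i n and Nair \cite{LN23} proved that several other polynomials, such as $\frac12(x+2)+(x^2+x+1)y+(x^2-1)z$, have the same measure as this one. So Theorem \ref{thm main} also settles their three conjectural identities, entries 6--8 of \cite[Table 1]{Tri26}. We do not treat the rest of the tables in \cite{Bru23}. In particular, we have no proof for the conductors $30$, $48$, $90$, $108$, $225$ and $450$.

Two coincidences underlie \eqref{eq 15}: the Maillot curve is $X_1(15)$, and $x$ and $y$ are modular units. Neither persists here. The curve $X_1(21)$ has genus $5$, and $x$ and $y$ have zeros and poles away from the cusps. (For a similar difficulty in two variables, see \cite{LSZ16}.) We use two general results to get around this. Theorem \ref{thm symbol} shows that a regulator integral supported at torsion points of an elliptic curve depends only on a tensor which is easy to compute. Theorem \ref{thm four} is a four-term relation for regulator integrals of Siegel units. With these tools, all the computations can be done by hand.

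Both results concern Goncharov's double Eisenstein--Kronecker series \cite{Gon96} and their relatives, and their shape was suggested by the coproduct of his Hodge correlators \cite{Gon08}; see Malkin \cite{Mal20} for related identities. We prove them by differentiating in $\bar\tau$, a technique from the theory of modular graph forms \cite{DKS20}. The degenerate case of Theorem \ref{thm four} is a version of the comparison between the Goncharov and Beilinson regulators in \cite[Theorem 2]{BZ23}. Our use of functions of degree $3$ with three known fibres follows Mellit's treatment of $K_2$ \cite{Mel19}.

Section \ref{sec param} presents $E$ as a quotient of $X_1(21)$. Sections \ref{sec reg} and \ref{sec four} contain the two general results. In Sections \ref{sec classes} and \ref{sec paths} we reduce both Mahler measures to one integral $M$, and in Section \ref{sec final} we evaluate $M$.

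\section{The modular parametrisation} \label{sec param}

There is one isogeny class of conductor $21$. Its newform is
\begin{equation*}
f_{21} = \sum a_n q^n = q-q^2+q^3-q^4-2q^5-q^6-q^7+O(q^8),
\end{equation*}
and its root number is $+1$ \cite{Cre97}. We work with the curve
\begin{equation*}
E : \; u+\frac1u = r(r+1), \qquad \omega = \frac{du}{u(2r+1)}.
\end{equation*}
With $v=ur$, this is the Weierstrass equation $v^2+uv=u^3+u$. Let $\zeta=e^{2\pi i/3}$. The point $(u,r)=(\zeta,\zeta)$ has order $8$, and we write $[j]$ for its $j$-th multiple:
\begin{equation*}
\begin{array}{c|cccccccc}
j & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
u & \infty & \zeta & 1 & \zeta^2 & 0 & \zeta^2 & 1 & \zeta \\
r & \infty & \zeta & -2 & \zeta & \infty & \zeta^2 & 1 & \zeta^2
\end{array}
\end{equation*}
Since $E(\R)$ is connected, the period lattice of $\omega$ is $\Z\Omega+\Z(\Omega/2+i\Omega')$, where $\Omega>0$ and
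\begin{equation} \label{eq Omega}
\Omega' = \int_0^\infty \frac{dt}{\sqrt{4t^3-t^2+4t}} > \int_0^\infty \frac{dt}{2\sqrt{t}\,(1+t)} = \frac{\pi}{2}.
\end{equation}

Let $\chi=(\frac{21}{\cdot})$, and let $X_\chi$ be the quotient of $X_1(21)$ by the diamond operators $\langle 1 \rangle$, $\langle 4 \rangle$, $\langle 5 \rangle$ in the kernel of $\chi$. The double cover $X_\chi \to X_0(21)$ is unramified, because $21$ is squarefree and $\Gamma_0(21)$ has no elliptic point of order $2$. Hence $X_\chi$ has genus $1$. Write $g_a=g_{0,a}$ for the Siegel units of level $21$, taken in $\mathcal{O}(Y_1(21))^\times \otimes \Q$, and put
\begin{equation*}
U = \frac{g_1g_4g_5}{g_2g_8g_{10}}, \qquad V = \frac{g_3g_6g_9}{g_7^3}.
\end{equation*}

\begin{pro} \label{pro param}
There is an isomorphism $X_\chi \cong E$ under which
\begin{equation*}
2\pi i f_{21}(\tau)\,d\tau = \omega, \qquad U = \frac1u, \qquad V = \frac{(u+1)(v+2u)}{(v+u+1)^2}.
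\end{equation*}
It identifies $X_0(21)$ with the quotient of $E$ by the point $[4]$.
\end{pro}

\begin{proof}
We expand at the cusp $0$ by substituting $-1/21\tau$ for $\tau$. Then $2\pi i f_{21}\,d\tau$ becomes $-f_{21}\,dq/q$. Up to a root of unity, $g_a$ becomes $q^{21B_2(a/21)/2}\prod_{n \equiv \pm a}(1-q^n)$ for $0<a<21$, where $B_2$ is the Bernoulli polynomial. At a cusp of denominator $c$, the order of $g_a$ is proportional to $B_2(\{ac/21\})$. As $\chi$ is primitive, the divisor of $U$ is supported at the two cusps of $X_\chi$ above $0$, where the orders are $2$ and $-2$. These cusps differ by a point of order $2$. So $1/U$ is represented by a function $u$ of degree $2$, with expansion
\begin{equation*}
u = q^{-2}\prod_{n \geq 1}(1-q^n)^{-\chi(n)} = q^{-2}\bigl(1+q+q^4+2q^5+q^6+O(q^7)\bigr).
\end{equation*}
Define $v$ by $du/(2v+u)=-f_{21}\,dq/q$. This gives $v=q^{-3}(1+q+2q^4+3q^5+2q^6+O(q^7))$. The function $(2v+u)^2$ is a cubic polynomial in $u$, without constant term since $u$ has a double zero. The expansions show that it is $4u^3+u^2+4u$. This proves everything except the formula for $V$.

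The unit $V$ becomes $\eta(3\tau)\eta(21\tau)^2/\eta(7\tau)^3=q(1-q^3-q^6+O(q^7))$. This eta quotient has character $\chi$, and its orders at the cusps of $X_0(21)$ are $1,1,0,-2$. Both sides of the asserted formula thus have degree $4$ on $E$ and vanish at $[0]$ and $[4]$. Their quotient has degree at most $6$ and expansion $1+O(q^7)$, so it equals $1$.
\end{proof}

\section{Regulator integrals} \label{sec reg}

Let $X$ be a compact Riemann surface with a holomorphic form $\omega$. For $f,g,h$ in $\C(X)^\times \otimes \Q$, define the trilinear expressions
\begin{equation*}
S(f,g;h) = \int_X \log|f| \log|g| \, d\log|h| \wedge \omega, \qquad T(f \wedge g \otimes h) = S(f,h;g)-S(g,h;f).
\end{equation*}
Stokes's formula gives
\begin{equation} \label{eq cyclic}
S(f,g;h)+S(g,h;f)+S(h,f;g)=0.
\end{equation}
In particular $2S(f,g;f)=-S(f,f;g)$ and $T(f \wedge g \otimes f)=\frac32 S(f,f;g)$. The trace of $\omega$ along any map to $\mathbf{P}^1$ is zero, whence
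\begin{equation} \label{eq trace}
S(f,g;h)=0 \quad \text{if $f,g,h$ are rational functions of one element of $\C(X)$.}
\end{equation}

We identify a formal sum $\xi=\sum n_j \{f_j\}_2 \otimes h_j$ with $\sum n_j f_j \wedge (1-f_j) \otimes h_j$ when applying $T$. It is a \emph{cocycle} if $\sum n_j f_j \wedge (1-f_j) \wedge h_j=0$. Its Goncharov regulator is, up to sign, the form $\rho(\xi)$ defined by
\begin{equation*}
\rho(\{f\}_2 \otimes h) = D(f)\,d\arg h+\tfrac13 \log|h| \bigl(\log|f| \, d\log|1-f|-\log|1-f| \, d\log|f|\bigr).
\end{equation*}
Here $D$ is the Bloch--Wigner function, with $dD(f)=\log|f| \, d\arg(1-f)-\log|1-f| \, d\arg f$. The differential of $\rho(\{f\}_2 \otimes h)$ is alternating in $f$, $1-f$, $h$. So for a cocycle, $\rho(\xi)$ is closed, and its period around a point $p$ is $2\pi\sum n_j \ord_p(h_j)D(f_j(p))$. Integrating by parts and using $d\arg h \wedge \omega=i\,d\log|h| \wedge \omega$, we get
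\begin{equation} \label{eq rho T}
\int_X \rho(\xi) \wedge \omega = \tfrac43 \, T(\xi).
\end{equation}

Now let $X=\C/(\Z\tau+\Z)$. For $k=(m,n) \in \Z^2 \setminus \{0\}$ and $z=s\tau+t$ with $s,t$ real, put
\begin{equation*}
\lambda=m\tau+n, \quad \mu=\frac{\bar\lambda}{\tau-\bar\tau}, \quad \langle k,z \rangle=e^{2\pi i(mt-ns)}, \quad e_{i,j}(z)=\sum_{k \neq 0}\frac{\langle k,z \rangle}{\lambda^i\mu^j}.
\end{equation*}
We abbreviate $e=e_{1,1}$ and $H=e_{1,2}$, and we denote their Fourier coefficients by $\ell=1/\lambda\mu$ and $\nu=1/\lambda\mu^2$. The series converges absolutely if $i+j \geq 3$. By Kronecker's second limit formula \cite{Wei76}, the function $G=\kappa e$, with $\kappa=i/4\pi$, is the Green function of mean zero. Thus $G(z)-\log|z|$ is smooth near $0$, and $G(a/N)=\log|g_a|$ in level $N$. The functions $e_{1,0}$ and $e_{0,1}$ are multiples of $\partial G/\partial z$ and $\partial G/\partial\bar z$. By convention $G(0)=e(0)=0$.

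Points of $X$ are regarded as elements $(s,t)$ of $\R^2/\Z^2$, which stay fixed as $\tau$ varies. The operator $\nabla=(\tau-\bar\tau)^2\partial/\partial\bar\tau$ satisfies
\begin{equation*}
\nabla\lambda=0, \qquad \nabla\mu=\lambda, \qquad \nabla\ell=-\mu^{-2}.
\end{equation*}
The function $\nabla G(z)$ is bounded in $z$. It has a limit along each ray through $0$, and this limit depends on the ray.

For a divisor $\fa$ of degree $0$, put $G_\fa(z)=\sum_p \ord_p(\fa)G(z-p)$, and define $H_\fa$ likewise. We extend $S$ and $T$ to such divisors by using $G_\fa$ in place of $\log|f|$. They are then invariant under translations, and they change sign under the reflections $z \mapsto z_0-z$. Since $G_{\dv f}=\log|f|-c(f)$, where $c(f)$ is the mean of $\log|f|$, the relation \eqref{eq trace} also holds for the divisors of $f,g,h$. The next fact is due to Goncharov \cite{Gon96}.

\begin{lem} \label{lem divisors}
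If $\xi$ is a cocycle, then $T(\xi)$ is unchanged when all functions are replaced by their divisors.
\end{lem}

\begin{proof}
The pairing $R(f,g)=\int_X \log|f| \, d\log|g| \wedge \omega$ is alternating, and $R(f,1-f)=0$. The two values of $T(f \wedge g \otimes h)$ differ by $3c(h)R(f,g)$ minus the alternating expression $c(f)R(g,h)+c(g)R(h,f)+c(h)R(f,g)$.
\end{proof}

Let $\mathcal{G}$ be the $\Q$-span of the functions $\tau \mapsto G(p)$, for $p \in \Q^2/\Z^2$, taken modulo constants. Let $\mathcal{H}$ be the $\Q$-span of the functions $\tau \mapsto H(p)$. For divisors of degree $0$ supported at torsion points, we set
\begin{gather*}
\partial_p(\fa,\fb)=\ord_p(\fb)G_\fa(p)-\ord_p(\fa)G_\fb(p), \\
\Sigma(\fa \wedge \fb \otimes \mathfrak{c})=\sum_p \partial_p(\fa,\fb) \otimes H_{\mathfrak{c}}(p) \in \mathcal{G} \otimes \mathcal{H}.
\end{gather*}

\begin{thm} \label{thm symbol}
Let $\Theta=\sum n_j \fa_j \wedge \fb_j \otimes \mathfrak{c}_j$, where the divisors have degree $0$ and are supported at torsion points. If $\sum n_j \fa_j \wedge \fb_j \wedge \mathfrak{c}_j=0$ and $\Sigma(\Theta)=0$, then $T(\Theta)=0$ for every $\tau$.
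\end{thm}

\begin{proof}
Take $\omega=dz$. Up to an absolute constant, $S$ is the trilinear extension of
\begin{equation*}
K(p_1,p_2,p_3)=\sum_{k_1+k_2+k_3=0} \frac{\ell_1\ell_2}{\mu_3}\prod_{j} \langle k_j,p_j \rangle,
\end{equation*}
where the $k_j$ are non-zero and the subscript $j$ means evaluation at $k_j$. This series and its derivative converge absolutely. From $\sum\lambda_j=\sum\mu_j=0$ we obtain
\begin{equation*}
\nabla(\ell_1\ell_2/\mu_3)=\nu_2(\mu_1^{-2}-\mu_3^{-2})+\nu_1(\mu_2^{-2}-\mu_3^{-2}).
\end{equation*}
Comparing Fourier coefficients, we see that $\nabla K$ equals
\begin{equation*}
\nabla e(p_1-p_3)\bigl(H(p_3-p_2)-H(p_1-p_2)\bigr)+\nabla e(p_2-p_3)\bigl(H(p_3-p_1)-H(p_2-p_1)\bigr),
\end{equation*}
up to terms $\pm e_{1,4}(p_i-p_j)$ which come from the frequencies with one $k_j$ equal to $0$. Both sides are continuous, so this holds at all points. The extra terms involve only two of the points, so they cancel for divisors of degree $0$.

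Thus $\nabla S(\fa,\fb;\mathfrak{c})$ is a constant times the image of $\Sigma(\fa \wedge \mathfrak{c} \otimes \fb+\fb \wedge \mathfrak{c} \otimes \fa)$ under $\alpha \otimes \beta \mapsto \beta\,\nabla\alpha$. In the same way $\nabla T(\fa \wedge \fb \otimes \mathfrak{c})$ corresponds to $3\Sigma(\fa \wedge \fb \otimes \mathfrak{c})$ minus an alternating expression. The hypotheses therefore make $T(\Theta)$ holomorphic in $\tau$. It is modular of weight $-1$ for some $\Gamma(N)$ and grows at most polynomially at the cusps, so it vanishes.
\end{proof}

\section{The four-term relation on $X_1(N)$} \label{sec four}

Let $N \geq 1$, and let $\omega$ be any holomorphic form on $X_1(N)$. For $a,b,c,d \in \Z/N\Z$, with the convention $g_0=1$, we define
\begin{align*}
[a,b,c;d] & = T\bigl((g_a \wedge g_b+g_b \wedge g_c+g_c \wedge g_a) \otimes g_d\bigr), \\
W(a,b,c,d) & = [a,b,a+b;c]-[a,b,a+b;d]+[c,d,c+d;a]-[c,d,c+d;b], \\
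B(a,b) & = \frac92\,\kappa^3\int_{X_1(N)} H\Bigl(\frac aN\Bigr)H\Bigl(\frac bN\Bigr)\frac{d\bar\tau}{(\tau-\bar\tau)^2} \wedge \omega.
\end{align*}
The bracket is even in each entry and alternating in the first three. The integral $B(a,b)$, of the type studied by Beilinson \cite{Bei86}, is symmetric and odd in each entry.

\begin{thm} \label{thm four}
\begin{enumerate}
\item[(i)] If $a+b+c=0$, then $B(a,b)+B(b,c)+B(c,a)=0$.
\item[(ii)] If $a+b+c+d=0$ and none of $a$, $b$, $c$, $d$, $a+b$, $b+c$ is zero, then
\begin{multline*}
W(a,b,c,d)+W(b,c,d,a) = \tfrac23\bigl(B(a,c)+B(b,d)\bigr) \\
-\tfrac13\bigl(B(a,b)+B(b,c)+B(c,d)+B(d,a)\bigr).
\end{multline*}
\item[(iii)] If none of $a$, $b$, $a+b$ is zero, then $[a,b,a+b;a]-[a,b,a+b;b]=B(a,b)$.
\end{enumerate}
\end{thm}

Up to a constant, the left-hand side of (iii) is the regulator of Brunault's class $\xi_1(a,b)$ \cite{Bru20}, paired with $\omega$.

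\begin{proof}
Let $\Phi$ be a continuous function on $Y_1(N)$ such that $\Phi$ and $\nabla\Phi$ grow polynomially at the cusps. By Stokes's formula, $\nabla\Phi$ integrates to zero against $(\tau-\bar\tau)^{-2}d\bar\tau \wedge \omega$. So it is enough to prove the identities between the integrands modulo such derivatives. We do this with $a,b,c,d$ replaced by variable points of $\R^2/\Z^2$.

For $k_1+k_2+k_3=0$ we have $\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1=-\nabla(\ell_1\ell_2\ell_3)$. Moreover $\nu^2=-\frac13\nabla\ell^3$, which accounts for the frequencies with one $k_j$ equal to $0$. The resulting Fourier series converge absolutely, and (i) follows.

For (ii), let ``rot'' denote the image of the preceding terms under $(a,b,c,d) \mapsto (b,c,d,a)$. By \eqref{eq cyclic}, the left-hand side is the integral of $3\kappa^3F$, where
\begin{equation*}
F=e(a)e(c)\nabla\bigl(e(b)+e(d)\bigr)-\bigl(e(a)-e(b)\bigr)\bigl(e(c)-e(d)\bigr)\nabla e(a+b)+\mathrm{rot}.
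\end{equation*}
We must therefore find $\Phi$ such that
\begin{equation} \label{eq primitive}
F=H(a)H(c)+H(b)H(d)-\tfrac12\bigl(H(a)+H(c)\bigr)\bigl(H(b)+H(d)\bigr)+\nabla\Phi.
\end{equation}
Write $(a,b,c,d)=(p_1-p_2,\,p_2-p_3,\,p_3-p_4,\,p_4-p_1)$. For $k_1+\cdots+k_4=0$, the coefficient of $\prod \langle k_j,p_j \rangle$ in $F$ is
\begin{equation*}
\widehat F=\ell_2\ell_4\nabla(\ell_1+\ell_3)-(\ell_1-\ell_2)(\ell_3-\ell_4)\nabla\ell_{12}+\mathrm{rot}.
\end{equation*}
Here the subscript $12$ refers to $k_1+k_2$, rot shifts the indices by one, and $\ell=0$ at $k=0$. We sort the frequencies according to how many of the six vectors $k_1,\ldots,k_4$, $k_1+k_2$, $k_2+k_3$ vanish.

Suppose first that none vanishes, and put $n_j=\lambda_j\mu_j$. Differentiation shows that $\widehat F=\nabla\Psi$, with
\begin{equation*}
\Psi=\ell_1\ell_2\ell_3\ell_4\left(\frac{n_{12}}{2}+\frac{(n_2-n_1)(\mu_4-\mu_3)-(n_4-n_3)(\mu_2-\mu_1)}{4\mu_{12}}\right)+\mathrm{rot}.
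\end{equation*}

Suppose next that exactly one vanishes. After a rotation, the frequency has the form $(k_1,k_2,k_3,0)$ or $(k_1,-k_1,-k_3,k_3)$, with non-zero vectors satisfying $k_1+k_2+k_3=0$. The respective coefficients are
\begin{align*}
F' & = \ell_3(\ell_2-\ell_1)\nabla\ell_3+\ell_1(\ell_2-\ell_3)\nabla\ell_1+\ell_1\ell_3\nabla\ell_2, \\
F'' & = (\ell_1-\ell_3)^2\nabla\ell_2+2\ell_1\ell_3\nabla(\ell_1+\ell_3).
\end{align*}
They satisfy $2F'+F''=\nabla\bigl(\ell_2(\ell_1^2+\ell_3^2)\bigr)$ and
\begin{equation*}
F''=-\nu_1\nu_3+\nabla\Bigl(\ell_1\ell_3\Bigl(\ell_1+\ell_3+\frac{1}{\lambda_1\mu_2}+\frac{1}{\lambda_3\mu_2}\Bigr)\Bigr).
\end{equation*}
Modulo derivatives, these two families contribute $-\frac12H(a)H(b)$ and $H(a)H(c)$. Their rotations give the other products in \eqref{eq primitive}.

In the remaining cases, all the $k_j$ belong to a set $\{0,k,-k\}$. For each such pattern, the coefficients of $F$ and of the products in \eqref{eq primitive} are constant multiples of $\nabla\ell^3$.

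This defines $\Phi$ as a Fourier series and proves \eqref{eq primitive} in the sense of distributions. To see that $\Phi$ can be evaluated, expand $\Psi$ into monomials. Up to a permutation of the indices these are $\ell_1\ell_2\ell_3$, $\ell_3\ell_4/\lambda_1\mu_2$ and $\ell_1\ell_3/\lambda_2\mu_{12}$. They are the Fourier coefficients of
\begin{gather*}
e(p_1-p_4)e(p_2-p_4)e(p_3-p_4), \\
\int e_{1,0}(p_1-z)\,e_{0,1}(p_2-z)\,e(p_3-z)\,e(p_4-z), \\
e(p_3-p_4)\int e(p_1-z)\,e_{1,0}(p_2-z)\,e_{0,1}(z-p_4),
\end{gather*}
the integrals being over $z \in \R^2/\Z^2$. Every other contribution to $\Phi$ is an absolutely convergent series or a product $e(p_i-p_j)e_{2,2}(p_k-p_l)$; this includes the degenerate frequencies that have to be removed from the three functions above. Hence $\Phi$ is continuous where the $p_j$ are distinct, and \eqref{eq primitive} can be specialised to such points. At points of $\frac1N\Z/\Z$, the function $\Phi$ is invariant under $\Gamma_1(N)$. It has polynomial growth, because the product formula for $G$ makes all the bounds on $G$ and its derivatives polynomial in $\im\tau$ on the fundamental domain. This proves (ii).

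For (iii), fix distinct points $p_1,p_3,p_4$ and let $p_2$ tend to $p_3$, so that $b \to 0$. Then $F-\nabla(e(a)e(b)e(c))$ tends to the value of $F$ at $b=0$, computed with $e(0)=0$. For $\varphi$ smooth with compact support, the area integral of $\varphi(z)/((z-b)\bar z)$ is $-2\pi\varphi(0)\log|b|+C+o(1)$. The description of $\Phi$ thus gives
\begin{equation*}
\Phi-e(a)e(b)e(c)=\Phi_1\,e(b)+\Phi_0+o(1)
\end{equation*}
locally uniformly in $\tau$, where $\Phi_0$ and $\Phi_1$ are independent of $b$, invariant, and of polynomial growth. By \eqref{eq primitive}, the distribution $\nabla(\Phi_1e(b))$ converges as $b \to 0$. Since $e(b)$ is unbounded and $\nabla e(b)$ is bounded, we get $\nabla\Phi_1=0$. Since the limit of $\nabla e(b)$ depends on the direction, we then get $\Phi_1=0$. So (ii) remains true for $b=0$. In view of (i), it reads $[a,c,a+c;a]-[a,c,a+c;c]=B(a,c)$.
\end{proof}

\section{The two cocycles} \label{sec classes}

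We return to the curve $E$ and to its form $\omega$. Put
\begin{equation*}
\fu=\dv u=2[4]-2[0], \qquad \fm=[3]+[7]-[1]-[5], \qquad M=S(\fu,\fu;\fm).
\end{equation*}
Write the two polynomials as $P_i=Q_i+z$, with $Q_1=(1+x)^2(1+y)$ and $Q_2=1+x+y-xy$. The Maillot curve of $P_i$ is $Q_i(x,y)Q_i(1/x,1/y)=1$. On each of these curves we define a cocycle and compare it with $M$.

The first curve is birational to $E$, through $x=-r/(r+1)$ and $y=u^2$. Let
\begin{equation*}
\xi_1=-2\{-x\}_2 \otimes y+\{-y\}_2 \otimes x.
\end{equation*}
Its image in the third exterior power is $x \wedge y \wedge Q_1$. This is zero because $Q_1=-ux$, so $\xi_1$ is a cocycle.

\begin{pro} \label{pro xi1}
We have $T(\xi_1)=\frac{27}{4}M$.
\end{pro}

\begin{proof}
Let $\fa=\dv r$ and $\fb=\dv(r+1)$. The divisors of $x$, $1+x$, $y$, $1+y$ are $\fa-\fb$, $-\fb$, $2\fu$, $\fu+\fa+\fb$. The reflection $p \mapsto -p$ fixes $\fu$ and exchanges $\fa$ and $\fb$. Lemma \ref{lem divisors} and \eqref{eq cyclic} give
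\begin{equation} \label{eq T xi1}
T(\xi_1)=12\,S(\fa,\fu;\fb)-6\,S(\fa,\fa;\fu).
\end{equation}
Consider the functions
\begin{equation*}
f_1=ru, \qquad f_2=\frac{r}{u^2}, \qquad f_3=-\zeta\,\frac{r(r-\zeta)}{u-\zeta^2}, \qquad f_4=\zeta uf_3.
\end{equation*}
Note that $u^2-r=(r+1)(ru-1)$. With $\fe=\dv(r^3-1)$, $\fn=[1]-[5]$ and $\fn'=[1]+[3]-[5]-[7]$, the divisors are as follows; the last two lines define $\fw_3$ and $\fw_4$.
\begin{equation*}
\begin{array}{c|l|l}
i & \dv f_i & \dv(1-f_i) \\ \hline
1 & \fa+\fu & [3]+[6]+[7]-3[0]=\frac12(\fe+\fm)+\frac34\fu \\[2pt]
2 & \fa-2\fu & \fb+\frac12(\fe+\fm)-\frac54\fu \\[2pt]
3 & \fa-\frac12\fu+\fn & 2[3]+[7]-2[4]-[5]=\fw_3+\frac12\fn' \\[2pt]
4 & \fa+\frac12\fu+\fn & [3]+[4]+[6]-2[0]-[5]=\fw_4+\frac12\fn'
\end{array}
\end{equation*}
By \eqref{eq trace}, each $S_i=S(\dv f_i,\dv f_i;\dv(1-f_i))$ is zero. Under the reflection $p \mapsto [4]-p$, which is $(u,r) \mapsto (1/u,r)$, the divisors $\fa,\fb,\fe$ are even and $\fu,\fm$ are odd. A term with an even number of odd arguments vanishes. So $S_1=S_2=0$ become
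\begin{align}
S(\fa,\fa;\tfrac12\fm+\tfrac34\fu)+S(\fa,\fu;\fe)+\tfrac12M & =0, \label{eq S1} \\
S(\fa,\fa;\tfrac12\fm-\tfrac54\fu)-4S(\fa,\fu;\fb)-2S(\fa,\fu;\fe)+2M & =0. \label{eq S2}
\end{align}

Replacing $\zeta$ by $\zeta^2$ sends $[j]$ to $[5j]$. This fixes $\fw_3,\fw_4$ and changes the signs of $\fn,\fn'$. Averaging $S_3-S_4=0$ with its conjugate, we obtain
\begin{equation*}
S(\fa,\fa;\fw)+\tfrac14S(\fu,\fu;\fw)-S(\fa,\fu;\fw_3+\fw_4)+S(\fn,\fn;\fw)-S(\fu,\fn;\fn')=0,
\end{equation*}
where $\fw=\fw_3-\fw_4=[3]+[7]-[6]-3[4]+2[0]$. Translation by $[4]$ changes the signs of $\fu$, $\fn$ and $\fn'$, so the last term is zero. In $S(\fn,\fn;\fw)$, the same translation lets us replace $\fw$ by $[3]+[7]-\frac12([0]+[2]+[4]+[6])$. This divisor and $\fn$ are both fixed by $p \mapsto [2]-p$, so that term is zero too. Finally, the odd part of $\fw$ is $\frac12\fm-\frac54\fu$, and the even part of $\fw_3+\fw_4$ is $\frac12\fe$. Hence
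\begin{equation} \label{eq S3}
S(\fa,\fa;\tfrac12\fm-\tfrac54\fu)-\tfrac12S(\fa,\fu;\fe)+\tfrac18M=0.
\end{equation}
Adding \eqref{eq S1} and \eqref{eq S2} and subtracting twice \eqref{eq S3} gives $4S(\fa,\fu;\fb)-2S(\fa,\fa;\fu)=\frac94M$. We conclude by \eqref{eq T xi1}.
\end{proof}

The second Maillot curve is
\begin{equation*}
E' : \; \Bigl(x-\frac1x\Bigr)\Bigl(y-\frac1y\Bigr)=3.
\end{equation*}
With the origin $(\infty,-1)$, the formulas $u=x^2$ and $r=y(x-1/x)-2$ define an isogeny $\phi : E' \to E$ of degree $2$. We give $E'$ the form $\phi^*\omega$. The point $(\zeta^2,\zeta)$ has order $8$. We denote its multiples by $j \in \Z/8\Z$:
\begin{equation*}
\begin{array}{c|cccccccc}
j & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
x & \infty & \zeta^2 & -1 & \zeta & 0 & -\zeta & 1 & -\zeta^2 \\
y & -1 & \zeta & 0 & -\zeta & 1 & -\zeta^2 & \infty & \zeta^2
\end{array}
\end{equation*}
Let $j'$ be the image of $j$ under the translation $(x,y) \mapsto (-x,-y)$. These sixteen points form a group $\Z/8\Z \times \Z/2\Z$, and $\phi(j)=\phi(j')=[j]$.

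Put $f=y(x-1)/(x+1)$, so that $Q_2=(1+x)(1-f)$, and
\begin{equation*}
\xi=-\{-x\}_2 \otimes y+\{f\}_2 \otimes x-\bigl(\{x\}_2-\{-x\}_2\bigr) \otimes (1-f).
\end{equation*}
The image of $\xi$ in the third exterior power is $x \wedge y \wedge Q_2$. The map $\iota(x,y)=(1/x,1/y)$ is the translation by $4'$, and it inverts $x$, $y$ and $Q_2$. Therefore $\xi_2=\frac12(\xi+\iota^*\xi)$ is a cocycle.

\begin{pro} \label{pro xi2}
We have $T(\xi_2)=-\frac{45}{8}M$.
\end{pro}

\begin{proof}
We apply Theorem \ref{thm symbol}, writing $G_p$ and $H_p$ for $G(p)$ and $H(p)$. The function $G$ is even and $H$ is odd. Summing over the points $t$ with $2t=0$, we have $\sum_t G_{p+t}=G_{2p}$ in $\mathcal{G}$ and $2\sum_t H_{p+t}=H_{2p}$. These relations show that there are $\alpha_1,\ldots,\alpha_6 \in \mathcal{G}$ and $\beta_1,\ldots,\beta_5 \in \mathcal{H}$ with respect to which we have the coordinates
\begin{align*}
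2G_1 & =(4,0,1,1,1,1), & G_2 & =(0,0,0,0,2,0), & H_1 & =(1,1,0,1,1), \\
2G_{1'} & =(-4,0,-1,1,1,-1), & G_{2'} & =(1,0,0,0,-1,0), & H_{1'} & =(1,-1,0,1,-1), \\
2G_3 & =(-4,0,-1,-1,1,1), & G_4 & =(2,0,0,0,2,0), & H_3 & =(-1,1,0,1,-1), \\
2G_{3'} & =(4,0,1,-1,1,-1), & G_{4'} & =(-5,1,0,0,-1,0), & H_{3'} & =(-1,-1,0,1,1),
\end{align*}
together with $G_{0'}=-G_4-G_{4'}$, $H_2=8\beta_1$ and $H_{2'}=4\beta_3$. Let $\Delta=H_2+H_{2'}$.

The divisors that occur in $\xi$ are
\begin{gather*}
\dv x=(4)+(4')-(0)-(0'), \qquad \dv y=(2)+(2')-(6)-(6'), \\
\dv(1+x)=(2)+(6')-(0)-(0'), \\
\dv f=2(2')-2(6'), \qquad \dv(1-f)=(0')+(4')-2(6').
\end{gather*}
Writing functions for their divisors, we find that $\partial_p(x,f/y)=0$ for all $p$, and
\begin{align*}
\Sigma(x \wedge (1+x) \otimes y) & =8(G_4+G_{4'}-G_2-G_{2'}) \otimes \Delta, \\
\Sigma(f \wedge (1-f) \otimes x) & =16(G_2-G_4) \otimes \Delta.
\end{align*}
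As $\Sigma$ is invariant under translations, it follows that
\begin{equation} \label{eq Sigma xi2}
\Sigma(\xi_2)=-8\,\alpha_2 \otimes \Delta.
\end{equation}
Next let $\Theta_0=x \wedge \phi^*\fm \otimes x$. Each of the eight points of $\phi^*\fm$ contributes $-8\alpha_4 \otimes \beta_4$ to $\Sigma(\Theta_0)$, and the other points contribute nothing. Since $x^2=\phi^*u$ and $\phi$ has degree $2$, we have
\begin{equation} \label{eq Theta0}
\Sigma(\Theta_0)=-64\,\alpha_4 \otimes \beta_4, \qquad T(\Theta_0)=\tfrac34M.
\end{equation}

To link \eqref{eq Sigma xi2} and \eqref{eq Theta0}, put $w=y(x^2-1)-x^2-2x$. Each of the three functions below has polar divisor $\fa=2(0)+(0')$, and has $\fb$ and $\mathfrak{c}$ as its fibres over the two values indicated.
\begin{equation*}
\begin{array}{c|c|c|c|c|c}
i & \text{function} & \text{values} & \fb & \mathfrak{c} & \mathfrak{d} \\ \hline
1 & w & 1,\ 0 & 2(2)+(4') & (3)+(6)+(7') & \mathfrak{c}-\fb \\
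2 & w+2x & -1,\ 2 & (2)+(2')+(4) & (3')+(6)+(7) & \fa+\fb-2\mathfrak{c} \\
3 & w-\zeta^2x & -\zeta^2,\ -1 & (5)+(5')+(6) & (1')+(3)+(4) & \fa-\mathfrak{c}
\end{array}
\end{equation*}
Let $\Theta_i=\frac12(\fa-\fb) \wedge (\mathfrak{c}-\fb) \otimes \mathfrak{d}$. Its image in the third exterior power is zero, and $T(\Theta_i)=0$ by \eqref{eq trace}. Table \ref{table} lists the terms of $\Sigma(\Theta_i)$; the elements $\alpha_5$ and $\alpha_6$ do not occur.

\begin{table}[ht]
\centering
$\begin{array}{c|c|l|l}
i & p & \partial_p(\fa-\fb,\mathfrak{c}-\fb) & \frac12H_{\mathfrak{d}}(p) \\[2pt] \hline
1 & 0 & (-2,2,2,0) & (13,-1,0,0,0) \\
 & 0' & (-1,0,-1,0) & (1,1,6,0,0) \\
 & 2 & (10,0,2,0) & (-1,-1,2,0,0) \\
 & 4' & (5,-2,-1,0) & (1,-1,-6,0,0) \\
 & 3 & (-4,0,-1,-3) & (0,-2,0,-1,-1) \\
 & 6 & (-4,0,0,0) & (-1,1,-2,0,0) \\
 & 7' & (-4,0,-1,3) & (0,-2,0,1,1) \\ \hline
2 & 0 & (-2,0,-2,0) & (-14,-2,-2,0,0) \\
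 & 0' & (-1,1,1,0) & (-6,2,-6,0,0) \\
 & 2 & (-3,0,-1,0) & (6,-2,2,0,0) \\
 & 2' & (-3,1,1,0) & (6,2,2,0,0) \\
 & 4 & (-3,-1,-1,0) & (10,2,2,0,0) \\
 & 3' & (4,0,1,-3) & (-2,-1,0,3,2) \\
 & 6 & (4,-1,0,0) & (-2,2,-2,0,0) \\
 & 7 & (4,0,1,3) & (-2,-1,0,-3,-2) \\ \hline
3 & 0 & (4,0,2,-2) & (0,0,0,1,-1) \\
 & 0' & (2,-1,-1,-1) & (0,0,0,1,1) \\
 & 5 & (-1,1,1,2) & (-3,-1,0,-2,0) \\
 & 5' & (-1,0,-1,2) & (1,1,-2,-2,0) \\
 & 6 & (-1,0,0,-1) & (-12,-1,-2,0,1) \\
 & 1' & (-1,-1,-1,2) & (1,-1,2,2,0) \\
 & 3 & (-1,0,0,-1) & (-1,1,-2,2,0) \\
 & 4 & (-1,1,0,-1) & (0,0,0,-1,-1)
\end{array}$
\medskip
\caption{The terms of $\Sigma(\Theta_i)$, in terms of $\alpha_1,\ldots,\alpha_4$ and $\beta_1,\ldots,\beta_5$}
\label{table}
\end{table}

The conjugate function $w-\zeta x$ gives a fourth tensor $\overline\Theta_3$ with the same properties. Conjugation sends the point $1$ to $5'$ and fixes $0'$, so its effect on $\Sigma$ is to change the signs of $\alpha_4,\alpha_6,\beta_4,\beta_5$. Summing the rows of the table, we get the following coefficients of $\alpha_1,\ldots,\alpha_4$, where $\beta=14\beta_1+\beta_2+4\beta_3$:
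\begin{equation*}
\begin{array}{c|cccc}
 & \alpha_1 & \alpha_2 & \alpha_3 & \alpha_4 \\ \hline
\Sigma(\Theta_1) & -2\beta & 3\Delta & 22\beta_1+4\beta_3 & 6\beta_4+6\beta_5 \\
\Sigma(\Theta_2) & -4\beta & -\Delta & 8\beta_1+6\beta_2-4\beta_3 & -18\beta_4-12\beta_5 \\
\Sigma(\Theta_3+\overline\Theta_3) & 2\beta & -\Delta & -10\beta_1-2\beta_2 & -16\beta_4+2\beta_5
\end{array}
\end{equation*}
Thus $\Theta=\Theta_1+\Theta_2+3(\Theta_3+\overline\Theta_3)$ satisfies $T(\Theta)=0$ and $\Sigma(\Theta)=-\alpha_2 \otimes \Delta-60\,\alpha_4 \otimes \beta_4$. By \eqref{eq Sigma xi2} and \eqref{eq Theta0}, we have $\Sigma(\xi_2+\frac{15}{2}\Theta_0-8\Theta)=0$. Lemma \ref{lem divisors} and Theorem \ref{thm symbol} give $T(\xi_2)=-\frac{15}{2} \cdot \frac34M$.
\end{proof}

\section{The integration paths} \label{sec paths}

The passage from a Mahler measure to a period of $\rho$ follows Lal\'\i n \cite{Lal15} and Trieu \cite{Tri26}. We give the details because the constants matter.

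\begin{pro} \label{pro paths}
For $i=1,2$, we have $|T(\xi_i)|=3\pi^2\Omega'\,m(P_i)$.
\end{pro}

\begin{proof}
Write $x=e^{i\theta}$ and $y=e^{i\vartheta}$. Let $\Gamma_i$ be the part of the torus where $|Q_i| \geq 1$, and let $\gamma_i$ be its boundary. Jensen's formula gives $4\pi^2m(P_i)=\int_{\Gamma_i}\log|Q_i| \, d\theta \wedge d\vartheta$. On the torus,
\begin{align*}
\rho(\xi_1) & =-2D(-x)\,d\vartheta+D(-y)\,d\theta, \\
\rho(\xi) & =-D(-x)\,d\vartheta+D(f)\,d\theta-\bigl(D(x)-D(-x)\bigr)\bigl(d\arg Q_2-\tfrac12d\theta\bigr).
\end{align*}
These forms are continuous on $\Gamma_1$ and $\Gamma_2$ respectively. Outside the circles $x=\pm1$, their differentials are $\log|Q_i| \, d\theta \wedge d\vartheta$. Moreover $\iota$ preserves $\Gamma_2$ and its orientation. Hence
\begin{equation} \label{eq Stokes}
4\pi^2m(P_i)=\int_{\gamma_i}\rho(\xi_i).
\end{equation}

For each term $\{g\}_2 \otimes h$ of $\xi_1$ or $\xi_2$, the function $g$ is real or infinite at the zeros and poles of $h$. So $\rho(\xi_i)$ has no residues, and it defines a cohomology class on the compact curve. This class is invariant under complex conjugation. It is therefore the class of $c_i\re\omega$ for some real $c_i$, where we write $\omega$ also for $\phi^*\omega$.

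The path $\gamma_1$ is the oval $8\cos^2(\theta/2)\cos(\vartheta/2)=1$ in $[-\pi,\pi]^2$. The path $\gamma_2$ is given by $4\sin\theta\sin\vartheta=-3$. It consists of two ovals, which are exchanged, together with their orientations, by the translation $(x,y) \mapsto (-x,-y)$. On all three ovals we have $|u|=1$ and $2r+1 \in i\R$, so that $\omega$ is real. Each oval is thus a horizontal closed geodesic, traversed once.

The period lattice of $E$ has covolume $\Omega\Omega'$. That of $E'$ is its only sublattice of index $2$ stable under conjugation, namely $\Z\Omega+2i\Z\Omega'$. The periods of $\omega$ over $\gamma_1$ and $\gamma_2$ are therefore $\pm\Omega$ and $\pm2\Omega$. In both cases the covolume is $\Omega'\,|\int_{\gamma_i}\omega|$, so that
\begin{equation*}
\Bigl|\int\rho(\xi_i) \wedge \omega\Bigr|=\Omega'\,\Bigl|c_i\int_{\gamma_i}\omega\Bigr|=\Omega'\,\Bigl|\int_{\gamma_i}\rho(\xi_i)\Bigr|.
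\end{equation*}
The result follows from \eqref{eq rho T} and \eqref{eq Stokes}, since $m(P_i) \geq 0$.
\end{proof}

\section{Final computation} \label{sec final}

We apply Section \ref{sec four} with $N=21$ and $\omega=2\pi if_{21}(\tau)\,d\tau$. This form is invariant under the diamond operators. So $B(a,b)$ and $[a,b,c;d]$ do not change when all their entries are multiplied by a unit of $\Z/21\Z$. Put $B_0=B(1,7)$.

\begin{lem} \label{lem M}
We have $M=\frac{56}{9}B_0$.
\end{lem}

\begin{proof}
By Proposition \ref{pro param}, the divisor of $V$ on $E$ is $\dv(u+1)+3[0]+[4]-2[1]-2[5]$. Its odd part under $p \mapsto -p$ is $\fm$. The function $\log|u|$ has mean zero, and $X_1(21) \to E$ has degree $3$. Hence on $X_1(21)$ we have $S(U,U;V)=3M$, that is,
\begin{equation} \label{eq UVU}
T(U \wedge V \otimes U)=\tfrac92M.
\end{equation}

We first determine $b_k=B(1,k)$. Multiplication by $8$ shows that $B(6,7)=0$. Apply Theorem \ref{thm four}(i) to $(1,k,-1-k)$ for $k=0,1,4,2,3,6,7$. This gives, in turn, $b_1=0$, $b_2=0$, $b_4=0$, $b_3=b_9$, $b_3=b_6$, $b_6=b_7$ and $b_8=2b_7$. Since $b_5=-b_4$ and $b_{10}=-b_2$, we obtain
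\begin{equation*}
(b_1,\ldots,b_{10})=(0,0,1,0,0,1,1,2,1,0)\,B_0.
\end{equation*}

Now put
\begin{gather*}
A_k=[1,4,3;k], \qquad C_k=[1,4,5;k], \qquad F_k=[1,6,7;k], \\
I_k=[1,8,7;k], \qquad J_k=[1,8,9;k].
\end{gather*}
Multiplication by $4$ and by $8$ gives $C_{4k}=C_k$, $I_{8k}=-I_k$ and $J_{8k}=-J_k$. By Theorem \ref{thm four}(iii),
\begin{equation} \label{eq degenerate}
A_1=A_4, \qquad I_1=-B_0, \qquad J_1=B_0.
\end{equation}
We use five instances of Theorem \ref{thm four}(ii):
\begin{equation*}
\begin{array}{l|rcl|r}
(a,b,c,d) & & & & \text{weight} \\ \hline
(1,8,2,10) & A_5-A_2+C_2-C_1+J_2+J_4 & = & -\frac23B_0 & -1 \\[2pt]
(1,6,-5,-2) & A_8-A_4+F_5-F_2+I_4 & = & -\frac23B_0 & 2 \\[2pt]
(1,5,2,-8) & 2(A_{10}-A_8+I_2-I_4) & = & \frac43B_0 & \frac12 \\[2pt]
(1,7,5,8) & F_{10}-F_4+I_2-I_1-J_2 & = & -\frac43B_0 & -2 \\[2pt]
(1,1,6,-8) & F_8-F_1-I_1 & = & 0 & -2
\end{array}
\end{equation*}
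Write $A_\chi=A_1+A_4+A_5-A_2-A_8-A_{10}$, and similarly for the other letters. The weighted sum of these relations, together with \eqref{eq degenerate}, gives
\begin{equation} \label{eq 14/3}
\tfrac13C_\chi-A_\chi+2F_\chi+\tfrac12I_\chi-\tfrac12J_\chi=\tfrac83B_0-3I_1-J_1=\tfrac{14}{3}B_0.
\end{equation}

On the other hand, let $\delta_{a,b,c}=g_a \wedge g_b+g_b \wedge g_c+g_c \wedge g_a$. Expanding, with $t$ running through $(\Z/21\Z)^\times/\pm1$, we find
\begin{equation*}
U \wedge V=\sum_t\chi(t)\bigl(\tfrac13\delta_{t,4t,5t}-\delta_{t,4t,3t}+2\delta_{t,6t,7t}+\tfrac12\delta_{t,8t,7t}-\tfrac12\delta_{t,8t,9t}\bigr).
\end{equation*}
So $T(U \wedge V \otimes U)$ is six times \eqref{eq 14/3}, which is $28B_0$. We conclude by \eqref{eq UVU}.
\end{proof}

\begin{lem} \label{lem Rankin}
We have $|B_0|=\frac{189}{32\pi^2}\,\Omega'L(E,3)$.
\end{lem}

\begin{proof}
We use the Rankin--Selberg method, as in \cite{Bei86}. Let $\psi=(\frac{-3}{\cdot})$. Put $\mathcal{E}=\sum_k\psi(m)\nu_k$, where $k=(m,n)$, and let $\mathcal{E}^*$ be the part of this sum with $7 \nmid m$. Then
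\begin{equation*}
H\Bigl(\frac13\Bigr)=\frac{i\sqrt3}{2}\,\mathcal{E}, \qquad \sum_{\substack{c \bmod 21 \\ c \equiv 1 \bmod 3}}H\Bigl(\frac{c}{21}\Bigr)=\frac{7i\sqrt3}{2}\,(\mathcal{E}-\mathcal{E}^*).
\end{equation*}
We have $B(7,7)=0$, and $B(7,c)=B_0$ for the six other values of $c$ in this sum. Since $X_1(21) \to X_0(21)$ has degree $6$, it follows that
\begin{equation} \label{eq B0}
B_0=\frac92\,\kappa^3 \cdot \frac{21}{4}\,Z, \qquad Z=\int_{X_0(21)}\mathcal{E}\mathcal{E}^*\frac{d\bar\tau}{(\tau-\bar\tau)^2} \wedge \omega.
\end{equation}

The substitution $\tau \mapsto -1/21\tau$ turns $\mathcal{E}$ into $-21\widetilde{\mathcal{E}}/\tau$, where $\widetilde{\mathcal{E}}=\sum_{21 \mid m}\psi(n)\nu_k$. The same holds for $\mathcal{E}^*$, with the extra condition $7 \nmid n$. This last series is a sum over $\Gamma_\infty \backslash \Gamma_0(21)$ multiplied by $2L_0$, where $L_0=\sum_{n \geq 1,\,7 \nmid n}\psi(n)n^{-3}$. Unfolding it gives
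\begin{equation*}
Z=\pm2 \cdot 21^3L_0\,Z(0), \qquad Z(s)=\int_{0 \leq \re\tau \leq 1}(\im\tau)^s\,\widetilde{\mathcal{E}}\,d\bar\tau \wedge \omega.
\end{equation*}
The product $\widetilde{\mathcal{E}}f_{21}$ is $O((\im\tau)^{-1/2})$ and decays rapidly at infinity, so $Z(s)$ is holomorphic for $\re s>-\frac12$. We have $\partial\widetilde{\mathcal{E}}/\partial\bar\tau=-2(\tau-\bar\tau)\overline{E_3}$, where
\begin{equation*}
E_3=\sum_{21 \mid m}\frac{\psi(n)}{(m\tau+n)^3}=2L(\psi,3)-\frac{8\sqrt3\,\pi^3}{27}\sum_{n \geq 1}\sigma(n)q^{7n}, \qquad \sigma(n)=\sum_{d \mid n}\psi(d)d^2.
\end{equation*}
For large $\re s$ we integrate by parts and then term by term:
\begin{equation*}
Z(s)=\frac{32\pi}{s+1} \cdot \frac{8\sqrt3\,\pi^3}{27}\,\Gamma(s+3)\sum_{n \geq 1}\frac{a_{7n}\sigma(n)}{(28\pi n)^{s+3}}.
\end{equation*}
Now $a_{7n}=-a_n$. By Rankin's identity, the continuation of $\sum a_n\sigma(n)n^{-s-3}$ takes the value $L(E,3)L(E,\psi,1)/L_0$ at $s=0$. Therefore
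\begin{equation} \label{eq Z}
Z=\pm16\pi\sqrt3\,L(E,\psi,1)L(E,3).
\end{equation}

It remains to show that $\sqrt3\,L(E,\psi,1)=\Omega'$. Up to sign, $i\sqrt3\,L(E,\psi,1)$ is the integral of $\omega$ from $-1/3$ to $1/3$. This path is closed on $X_0(21)$, whose period lattice is $\Z\Omega/2+i\Z\Omega'$ by Proposition \ref{pro param}. So $\sqrt3\,L(E,\psi,1)$ is an integer multiple of $\Omega'$. The twist has conductor $63$ and root number $+1$ \cite{Cre97}. With $t=e^{-2\pi/\sqrt{63}}$, which lies between $0.45$ and $0.46$, we thus have
\begin{equation*}
L(E,\psi,1)=2\sum_{n \geq 1}\frac{a_n\psi(n)}{n}\,t^n=2t+t^2+\varepsilon.
\end{equation*}
The bound $|a_n| \leq 2n$ gives $|\varepsilon| \leq 4t^4/(1-t)<0.34$. Hence $0<\sqrt3\,L(E,\psi,1)<\pi$, and the integer is $1$ by \eqref{eq Omega}. The lemma now follows from \eqref{eq B0} and \eqref{eq Z}, as $|\kappa|=1/4\pi$.
\end{proof}

Lemmas \ref{lem M} and \ref{lem Rankin} give $|M|=\frac{147}{4\pi^2}\Omega'L(E,3)$. By the functional equation, $L'(E,-1)=-\frac{441}{8\pi^4}L(E,3)$, so that
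\begin{equation*}
|M|=-\tfrac23\,\pi^2\Omega'L'(E,-1).
\end{equation*}
Propositions \ref{pro xi1}, \ref{pro xi2} and \ref{pro paths} then yield
\begin{equation*}
m(P_1)=\frac{9|M|}{4\pi^2\Omega'}=-\frac32L'(E,-1), \qquad m(P_2)=\frac{15|M|}{8\pi^2\Omega'}=-\frac54L'(E,-1),
\end{equation*}
which is Theorem \ref{thm main}.

\end{document}
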